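\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title[Stability of a resonant equilibrium]{Lyapunov stability and formal stability for a resonant Hamiltonian equilibrium with two degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

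\begin{abstract}
Let $H$ be a real analytic Hamiltonian with an equilibrium at $0\in\R^4$ whose eigenvalues are $\pm i\omega_1,\pm i\omega_2$, with $\omega_1\neq0$ and $\omega_2/\omega_1\in\Q$. We prove that the equilibrium is Lyapunov stable if and only if it is formally stable. No non-degeneracy condition is assumed. This solves the stability problem for resonant equilibria with two degrees of freedom: the answer depends only on the real branches of one plane formal curve, read off from the normal form.
\end{abstract}

\maketitle

\section{Introduction and statements}

A problem going back to Birkhoff \cite{Bir} and Moser \cite{Mos1} asks when power series decide the stability of an equilibrium of a Hamiltonian system. Call a formal series $f$ with $f(0)=0$ \emph{definite} if one of its jets satisfies $|j_Nf(x)|\ge c|x|^N$ near $0$, with $c>0$. An equilibrium is \emph{formally stable} if it has a definite formal first integral. It is \emph{Lyapunov stable}, or just \emph{stable}, if the trajectories starting close enough to it remain in any prescribed neighborhood.

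In general the two notions differ. Formally stable but unstable equilibria were found by Douady \cite{Dou} in class $\mathcal C^\infty$, and by Fayad \cite{Fay} in the analytic class with at least four degrees of freedom. In the other direction, Kozlov \cite{Koz} gave stable equilibria of analytic vector fields without non-trivial formal first integrals.

With two degrees of freedom, invariant tori separate the energy levels. Arnold \cite{Arn} used this to prove stability when the ratio of the frequencies is irrational, under a twist condition. When the ratio is rational, stability and instability both occur. This resonant problem has been studied since the 1960s, one resonance and one degeneracy at a time.

\strut

In this paper we solve it for all resonances and all degeneracies. Denote by $\mathcal R$ the family of real analytic germs $H$ at $0\in\R^4$, with $H(0)=0$ and $dH(0)=0$, whose Hamiltonian vector field $X_H$ satisfies
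$$
{\rm Spec}(DX_H(0))=\{\pm i\omega_1,\pm i\omega_2\},\qquad \omega_1\in\R\setminus\{0\},\quad \omega_2/\omega_1\in\Q .
$$
We allow $\omega_2=0$, Jordan blocks and non-isolated equilibria.

Put $z_j=x_j+iy_j$ and $I_j=|z_j|^2/2$. After a linear symplectic change and the multiplication of $H$ by a non-zero constant, the semisimple part of $DX_H(0)$ is generated by
$$
J=pI_1-qI_2,\qquad p\ge1,\quad q\in\Z,\quad \gcd(p,q)=1 .
$$
If $q<0$, then $H$ has a non-degenerate minimum and is stable in both senses. So assume $q\ge0$. A formal symplectic change, tangent to the identity, takes $H$ to a \emph{normal form} $\hat H$ with $\{\hat H,J\}=0$. Dividing by $J$ and removing constant terms as long as possible, we find that either $\hat H\in\R[[J]]$, or
\begin{equation}\label{eq:G}
\hat H=\phi(J)+J^mG,\qquad m\ge0,\quad G(0)=0,\quad J\nmid G,
\end{equation}
where $\phi$ is a polynomial of degree at most $m$. In the second case we put
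$$
g=G|_\Pi,\qquad \Pi=\{\sqrt p\,z_1=\sqrt q\,z_2\}.
$$
This is a non-zero series in two variables. The plane $\Pi$ meets every orbit of $X_J$ contained in $\{J=0\}$.

\begin{theorem}[Stability criterion]\label{th:main}
Let $H\in\mathcal R$ with $q\ge0$. The following are equivalent:
\begin{enumerate}[(i)]
\item The origin is Lyapunov stable.
\item The origin is formally stable.
\item Either $\hat H\in\R[[J]]$, or $g$ is definite, that is, the formal curve $g=0$ has no real branch.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:formal}
Two elements of $\mathcal R$ that are conjugate by a formal symplectic map are either both stable or both unstable.
\end{corollary}

\begin{example}\label{ex:intro}
Let $q\ge1$ and $I=I_1+I_2$.

a) Let $n>p+q$. An analytic Hamiltonian $J+({\rm Re}\,z_1^qz_2^p)^2\pm I^n+O(|x|^{2n+1})$ is stable for the sign $+$ and unstable for the sign $-$. The initial form of $g$ is the same in both cases, and all its zeros are multiple.

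b) Every analytic Hamiltonian $J\cdot(1+I+O(|x|^3))$ is stable. This family contains $J/(1-I)$, whose flow has no twist on any energy level.
\end{example}

\begin{example}
A charge at rest in an analytic magnetic field $B$ on the Euclidean plane, at a point where $B\ne0$, gives an element of $\mathcal R$ with $q=0$. If $B$ is not constant, then $m=1$ and $g$ is $B/B(0)-1$ in suitable coordinates. So the charge is stable exactly when $B$ is constant or has a strict local extremum at that point.
\end{example}

Let us compare Theorem~\ref{th:main} with earlier results. The generic cases of the resonances of orders three and four are due to Markeev \cite{Mar1}, and those of equal frequencies and of a zero frequency to Sokol'skii \cite{Sok1,Sok2}. For equal frequencies with a Jordan block, see \cite{LM,MPY}. Cabral and Meyer \cite{CM} gave a criterion for resonances of any order. In our notation, these results concern $m=0$. They give stability when the initial form of $g$ has no real zero, and instability when it has a simple one, using weights if there is a Jordan block. Some multiple zeros were treated by Markeev \cite{Mar2} and, for periodic systems, by Bardin and Lanchares \cite{BL}.

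The closest result is Sim\'o's theorem \cite{Sim} on a single analytic area-preserving map different from the identity: a parabolic fixed point is stable exactly when a generating function has a strict extremum there. The case $m=0$ of Theorem~\ref{th:main} is its counterpart for equilibria. When $J$ divides $\hat H$, the zero level consists of periodic orbits or of equilibria, and one has to control the nearby levels uniformly. These may have no twist at any order. For maps without twist, R\"ussmann \cite{Rus2} proves stability under Bruno's arithmetic condition, but here the rotation number runs through a whole interval as the energy varies. To our knowledge, no necessary and sufficient condition was known on $\mathcal R$.

We make no claim about irrational frequency ratios or nilpotent linear parts. The restriction on the dimension cannot simply be dropped, as Remark~\ref{rk:five} shows.

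\strut

The strategy comes from the work of Corral, Mart\'in Vega and Sanz S\'anchez \cite{CMS} on Dulac's problem for three-dimensional Hopf singularities. They use the rotational symmetry of a formal normal form to obtain a planar problem. They then pass to the analytic vector field through finite jets, inside cones whose order does not depend on the jet. Their decisive alternative is that a formal invariant curve either carries a monotonic function, or is fixed by an analytic Poincar\'e map and therefore converges. We apply this alternative to a branch of $g$, then to the whole zero level, and finally to the twist of the nearby levels.

Section~\ref{sec:formal} proves that (ii) and (iii) are equivalent. Section~\ref{sec:poincare} introduces the Poincar\'e maps of the energy levels, and Section~\ref{sec:zero} treats the case $m=0$.

In Section~\ref{sec:periodic} we assume that $J$ divides $\hat H$. We linearize the zero level by a convergent transformation, and then normalize the other levels in powers of the energy. This decides the problem, unless the levels rotate rigidly to all orders.

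That last case is the subject of Section~\ref{sec:notwist}. A positivity argument shows that the return map has finite order on every level with rational rotation number. The small divisors then divide their numerators exactly, and we can linearize all the levels on a domain of fixed size. Section~\ref{sec:proof} assembles the proof.

\section{Formal normal form and formal stability}\label{sec:formal}

We write $\{f,H\}=X_Hf$, and we choose the sign of the symplectic form so that $\theta_j=\arg z_j$ satisfies $\dot\theta_j=\partial H/\partial I_j$. The flow of $X_f$ is denoted by $\Theta_f^t$. We put $I=I_1+I_2=|x|^2/2$. A function or series is \emph{invariant} if it commutes with $J$.

We use the following standard facts about normal forms (see \cite{Bru}). The derivation $X_J$ is the semisimple part of $X_{\hat H}$ on every space of jets. Hence every formal first integral of $\hat H$ is invariant, and the series that represents $J$ in the original coordinates does not depend on the normalization. Moreover, for each $\ell$ there are analytic symplectic coordinates in which
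\begin{equation}\label{eq:truncated}
H=H_\ell+O(|x|^{\ell+1}),\qquad H_\ell=j_\ell\hat H .
\end{equation}

On $\{I_1I_2\neq0\}$, put $\theta_1=\varphi+pt$ and $\theta_2=\varphi-qt$. Then
$$
I_1d\theta_1+I_2d\theta_2=J\,dt+I\,d\varphi ,
$$
so $(t,J,\varphi,I)$ are symplectic coordinates on a finite covering, with $t,\varphi\in\T=\R/2\pi\Z$. The pair $(\varphi,I)$ gives symplectic polar coordinates on $\Pi$. For a point $x$ with coordinates $(t,J,\varphi,I)$, let $v(x)\in\Pi$ be the point with coordinates $(\varphi,I)$. If $q=0$, this also makes sense when $I_1=0$. The distance from $v(x)$ to the $X_J$-orbit of $x$ is $O(|J|^{1/2})$. Thus, for an invariant polynomial $f$,
\begin{equation}\label{eq:projection}
|v(x)|=|x|,\qquad f(x)=f(v(x))+O(|J(x)|^{1/2}).
\end{equation}

\begin{lemma}\label{lem:invariant}
Let $f,f'$ be invariant formal series.
\begin{enumerate}[a)]
\item $J$ divides $f$ if and only if $f|_\Pi=0$.
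\item $\{f,f'\}|_\Pi=\{f|_\Pi,f'|_\Pi\}$.
\item If $f|_\Pi$ is definite, then $(uJ)^2+(f+wJ)^2$ is definite for every unit $u$ and every series $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $f|_\Pi=0$, the homogeneous components of $f$ vanish on $\{J=0\}$. For $q\ge1$ they are divisible by $J$, which is irreducible and changes sign. For $q=0$, use that they are polynomials in $I_1,x_2,y_2$.

b) For $q\ge1$, the punctured plane $\Pi\setminus\{0\}$ is a slice for the symplectic reduction at $J=0$. For $q=0$, the plane $\Pi$ is the zero set of $X_J$, so $X_{f'}$ is tangent to it.

c) Suppose that $|j_Nf|\ge c|v|^N$ on $\Pi$, and truncate all series at order $4N+2$. Where $|J|\ge|x|^{2N+1}$, the first square is at least $c'|x|^{4N+2}$. Elsewhere the second is at least $c'|x|^{2N}$, by \eqref{eq:projection}.
\end{proof}

Let $g\in\R[[v_1,v_2]]$ be non-zero, with $g(0)=0$. By the Newton--Puiseux theorem, $g$ fails to be definite exactly when it has a \emph{real branch}. This means that, after a linear change of coordinates,
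\begin{equation}\label{eq:branch}
g(s^e,\gamma(s)+y)=y^\kappa w(s,y),\qquad w(s,0)\neq0,
\end{equation}
for some $e,\kappa\ge1$ and $\gamma\in s\R[[s]]$. The branch is \emph{simple} if $\kappa=1$ and \emph{multiple} otherwise. It converges if $g$ does.

\begin{lemma}\label{lem:plane}
If $f(0)=0$ and $\{f,g\}=0$, then $f$ vanishes on every real branch of $g$.
\end{lemma}

\begin{proof}
In the variables of \eqref{eq:branch} we have $f_sg_y=f_yg_s$. Dividing by $y^{\kappa-1}$ and setting $y=0$ gives $f_s(s,0)=0$.
\end{proof}

\begin{proposition}\label{prop:formal}
Conditions (ii) and (iii) of Theorem~\ref{th:main} are equivalent.
\end{proposition}

\begin{proof}
If $\hat H\in\R[[J]]$, then $I$ is a definite first integral. Otherwise $J$ and $G$ are first integrals, and $J^2+G^2$ is definite when $g$ is. Conversely, let $f$ be a definite first integral. It commutes with $J$ and $\hat H$, hence with $G$. A definite series cannot vanish on a non-constant real formal arc. So $g$ has no real branch, by Lemmas~\ref{lem:invariant} and~\ref{lem:plane}.
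\end{proof}

\section{Poincar\'e maps of the energy levels}\label{sec:poincare}

The flow preserves volume. By Poincar\'e recurrence, the closure of a bounded forward invariant open set is invariant. So stability in the future and in the past are equivalent, and we may use either direction of time to prove instability.

To prove stability, it suffices to find for every $\eps>0$ some $\delta>0$ with the following property:
\begin{equation}\label{eq:barrier}
\text{for $0<|h|<\delta$, no trajectory in $\{H=h\}$ joins $\{|x|<\delta\}$ to $\{|x|>\eps\}$.}
\end{equation}
The level $h=0$ can be omitted, because it is nowhere dense and escape is an open condition.

Suppose that, in a shell $\{a\le I\le b\}$, an energy level is a graph
\begin{equation}\label{eq:graph}
J={\rm const}-k(t,\varphi,I).
\end{equation}
With $t$ as time, its trajectories are those of the periodic planar Hamiltonian $k$. We call the time-$2\pi$ map $P$ of $k$ the \emph{Poincar\'e map} of the level. It is exact symplectic, so every essential closed curve meets its image. An essential invariant curve of $P$ prevents the trajectories of that level from crossing the shell.

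Such curves are provided by Moser's small twist theorem \cite{Mos2} (see also \cite{Her,Ort}).

\begin{theorem}[Moser]\label{th:moser}
There are $r\in\mathbb N$ and $\delta_*>0$ with the following property. Let
$$
P(\vartheta,\rho)=(\vartheta+\alpha+\tau\rho+f_1,\ \rho+f_2),\qquad \alpha\in\R,\quad 0<|\tau|\le1,
$$
be a $\mathcal C^r$ embedding of $\T\times[1,2]$ in $\T\times\R$ under which every essential closed curve meets its image. If $\|(f_1,f_2)\|_{\mathcal C^r}\le\delta_*|\tau|$, then $P$ has an essential invariant curve.
\end{theorem}

Our main source of twist is the following observation.

\begin{lemma}\label{lem:period}
Let $k$ be a continuous subanalytic germ at $0\in\R^2$, analytic and positive outside $0$. Assume that $k(v)\le C(v_2^2+|v|^3)$. Then $|v|\,|dk|\ge c_0k$ near $0$, for some $c_0>0$. For small $c>0$, the level $\{k=c\}$ is a closed orbit of $X_k$ around $0$, and its period $T(c)$ is unbounded as $c\to0$.
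\end{lemma}

\begin{proof}
Along a subanalytic arc tending to $0$, the function $k$ is asymptotic to a constant times $|v|^a$ with $a>0$, so $|v|\,|dk|/k$ does not tend to $0$. The inequality follows by curve selection. In particular, $k$ has no critical points in a punctured disc, so each small level is a single closed curve around $0$.

The period $T(c)$ is the derivative of the area of $\{k\le c\}$. This set contains a rectangle with sides of orders $c^{1/3}$ and $c^{1/2}$, so $T$ is unbounded.
\end{proof}

\section{The case of a non-periodic zero level}\label{sec:zero}

In this section $m=0$, so that $g=\hat H|_\Pi\ne0$. We put $g_\ell=H_\ell|_\Pi$.

The quadratic part of $H$ is $J+N_2$, where $X_{N_2}$ is nilpotent and commutes with $X_J$. By the Jacobson--Morozov theorem in the centralizer of $X_J$, a linear symplectic map preserving $J$ makes $N_2$ as small as we wish. We assume that this has been done.

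The form $N_2|_\Pi$ is not definite. Otherwise the flow of $X_{N_2}$ would preserve the proper function $J^2+N_2^2$, and a bounded unipotent flow is trivial.

\subsection{No real branch}

\begin{proposition}\label{prop:definite}
If $g$ is definite, the origin is stable.
\end{proposition}

\begin{proof}
If $q=0$, then $\hat H=g(z_2)+I_1u$ with $u(0)=1$. When $g$ is positive, $H$ has a strict minimum and we are done. So we assume that $g$ is negative if $q=0$.

Fix $N$ such that $|g_N|\ge c_0|v|^N$, and use the coordinates \eqref{eq:truncated} with $\ell\ge N$. The value of $\ell$ will be chosen at the end. Multiplicative constants may depend on $\ell$, but the letter $A$ will denote various exponents that do not.

Near the origin, the set $\{H_\ell=0\}$ lies in a region where $|J|/I$ is small. There $|\partial H_\ell/\partial J-1|<1/2$. So this set is a graph $J=-k_\ell(\varphi,I)$, where $k_\ell$ is semialgebraic on $\Pi$, analytic in $(\varphi,\sqrt I)$, and comparable to $g_\ell$. On the graph, $I_1$ and $I_2$ are bounded below by a constant times $|v|^N$. For $q=0$ this is where we use the sign of $g$. It follows that, on any compact shell close to the origin, $\{H=h\}$ is a graph $J=-k(t,\varphi,I,h)$ for all sufficiently small $|h|$.

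The quadratic part of $g$ is semidefinite and not definite, so Lemma~\ref{lem:period} applies to $|k_\ell|$. As $T$ is unbounded, $|T'(c)|\ge1$ for a sequence of values $c\to0$. We only use these values.

Near the curve $\{|k_\ell|=c\}$ we have
$$
C^{-1}c^{1/2}\le|v|\le Cc^{1/N},\qquad |dk_\ell|\ge C^{-1}c .
$$
The length of the curve is bounded, since $k_\ell$ is semialgebraic. Parametrize it by normalized arc length $\sigma\in\T$, and transport $\sigma$ by the flow of $\nabla k_\ell/|\nabla k_\ell|^2$ for times at most $c^A$. This gives coordinates $(\sigma,|k_\ell|)$ in which $X_{k_\ell}=f\,\partial_\sigma$. The change of coordinates, its inverse, $f$ and $1/f$ are all $O(c^{-A})$ in $\mathcal C^{r+3}$. Replace $\sigma$ by
$$
\vartheta=\frac{2\pi}{T}\int_0^\sigma\frac{d\sigma}{f}.
$$
Estimates of the same kind hold for $(\vartheta,|k_\ell|)$. Now $X_{k_\ell}=\Omega\,\partial_\vartheta$ with $\Omega=2\pi/T$, and $|\Omega'(c)|\ge c^A$ for small $c$.

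Put $|k_\ell|=c+c^B\rho$, with $\rho\in[0,3]$. We can fix $B$, independently of $\ell$, so large that
$$
2\pi\Omega(c+c^B\rho)=2\pi\Omega(c)+\tau\rho+o(\tau)\quad\text{in }\mathcal C^{r+1},\qquad c^{A+B}\le|\tau|\le1 .
$$
By \eqref{eq:truncated} and the implicit function theorem, $k-k_\ell=O(c^{\ell/N-A})$ in $\mathcal C^{r+1}$, provided that $|h|$ is small in terms of $c$. In the coordinates $(\vartheta,\rho)$, the time-$2\pi$ maps of $k$ and $k_\ell$ therefore differ by $O(c^{\ell/N-A-B})$ in $\mathcal C^r$.

Now choose $\ell$ so that this error is $o(\tau)$. For every small $c$ in our sequence, Theorem~\ref{th:moser} gives an invariant curve on all the levels with $|h|$ small. This proves \eqref{eq:barrier}.
\end{proof}

\subsection{Simple branches}

The next argument is a version of Chetaev's method, used at resonances by Khazin \cite{Kha} and in \cite{Mar1,CM}. As in \cite{CMS}, we work in a cone of high order around a formal curve.

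\begin{proposition}\label{prop:simple}
If $g$ has a simple real branch, the origin is unstable.
\end{proposition}

\begin{proof}
Write the branch as in \eqref{eq:branch}, and let $a$ be the order of $w(s,0)$. The field $X_g$ is tangent to the branch and does not vanish identically on it. So $X_gI$ has a finite order $b$ along the branch. Reversing time if necessary, we assume that its leading coefficient is positive.

Fix $n>a+b$, put $B=2(a+b+n+1)$, and take $\ell>B+b$. Consider the cone
$$
\Sigma=\{(s^e,\,j_n\gamma(s)+y):\ 0<s\le s_0,\ |y|\le s^n\}\subset\Pi .
$$
If $s_0$ is small, then $s^e\le|v|\le Cs$ and $X_{g_\ell}I\ge cs^b$ on $\Sigma$, while $|g_\ell|\ge cs^{a+n}$ on its sides $|y|=s^n$.

Follow a trajectory of $X_H$, with a continuous determination of $v(x)$, for as long as
\begin{equation}\label{eq:cone}
v(x)\in\Sigma,\qquad |J(x)|\le|x|^B,\qquad |H(x)|\le|x|^B .
\end{equation}
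By \eqref{eq:truncated}, \eqref{eq:projection} and Lemma~\ref{lem:invariant},
$$
\dot I\ge\tfrac c2s^b,\qquad g_\ell(v(x))=O(s^{a+n+1}),\qquad \dot J=O(|x|^{\ell+1}),\qquad \dot H=0 .
$$
The second estimate shows that $v(x)$ cannot reach the sides of $\Sigma$. The others show that $|x|^B$ grows faster than $|J|$ and $|H|$. So \eqref{eq:cone} holds until $s=s_0$, and this value is reached in finite time.

Finally, the points $(s^e,j_{e\ell}\gamma(s))\in\Pi$ satisfy \eqref{eq:cone} for all small $s>0$, and they tend to the origin.
\end{proof}

\subsection{Multiple branches}

A multiple branch gives a convergent family of periodic orbits if $q\ge1$, and of equilibria if $q=0$. We show that nearby trajectories drift along this family. We use Artin's theorem \cite{Art}: a formal solution of a system of analytic equations agrees, to any given order, with a convergent one.

\begin{proposition}\label{prop:multiple}
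If $g$ has a multiple real branch, the origin is unstable.
\end{proposition}

\begin{proof}
\textbf{Case a) $q\ge1$.} Put $\rho=\sqrt I$. The zero level is a graph \eqref{eq:graph} with $k=\rho^2\tilde k(t,\varphi,\rho)$, where $\tilde k$ is analytic at $\rho=0$. So its Poincar\'e map $P$ is analytic in $(\varphi,\rho)$ near $\rho=0$ and preserves that circle. If $d$ is the order of $g$, then $P$ displaces a generic $\varphi$ by a small amount of exact order $\rho^{d-2}$. Thus $P\ne{\rm Id}$.

Along the branch, $d\hat H$ vanishes on $T\Pi$ and on $X_J$. Hence $d\hat H=\lambda(s)\,dJ$ there. We have $\lambda\in\R[[s]]$ because $J$ is non-degenerate, and $\lambda(0)=1$ because $X_{N_2}$ is nilpotent and commutes with $X_J$. The branch therefore consists of formal periodic points of period $2\pi/\lambda$. So the analytic equations
$$
\Theta_H^{2\pi+u}(x)=x,\qquad H(x)=0
$$
have a formal solution $(x(s),u(s))$ through $(0,0)$ with $x(s)\ne0$, and hence a convergent one. On the resulting periodic orbits, $t$ increases by nearly $2\pi$ and $\varphi$ changes little. They give fixed points of $P$ with $\rho>0$ that accumulate on $\rho=0$.

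It follows that ${\rm Fix}(P)$ contains an analytic arc $\rho=s^e$, $\varphi=\gamma(s)$, with new $e$ and $\gamma$. Put $y=\varphi-\gamma(s)$ and write
$$
P(s,y)=(s,y)+y^n\big(a(s,y),b(s,y)\big),
$$
with $n\ge1$ maximal. The map $P$ preserves $s^{2e-1}ds\wedge dy$. Comparing the terms of order $n-1$ in $y$ gives $b(s,0)\equiv0$. So $a(s,0)$ has no zero on some interval $(0,s_0]$.

Fix $s_1\in(0,s_0)$, and apply $P$ or $P^{-1}$ repeatedly to $(s_1,y_0)$, with $y_0>0$ small. Each step increases $s$ by at least $cy^n$ and changes $\log y$ by $O(y^n)$. So $y$ stays comparable to $y_0$, and the orbit reaches $s\ge s_0$. Since $s_1$ is arbitrary, the origin is unstable.

\smallskip
\textbf{Case b) $q=0$.} The Jacobian ideal of $\hat H$ is generated by $x_1,y_1$ and the partial derivatives of $g$. It defines a curve that contains the branch. So $X_H$ has a real analytic half-branch $\Gamma$ of equilibria, and no surface of equilibria.

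By the splitting lemma, $H$ is the sum of two squares and a non-zero function of two variables, in some analytic coordinates. After shortening $\Gamma$, there is $\kappa\ge2$ such that this residual function is equivalent to $\pm y^\kappa$ at every point of $\Gamma\setminus\{0\}$. It suffices to prove that, for each compact arc $\Gamma_0\subset\Gamma\setminus\{0\}$, there are trajectories joining arbitrarily small neighborhoods of its two ends.

Along $\Gamma_0$ the eigenvalues are $0,0,\pm i\omega$ with $\omega\ne0$. Take coordinates $(\sigma,y,z)$, with $z\in\R^2$, such that $\Gamma=\{y=z=0\}$ and such that the $(\sigma,y)$-plane and the $z$-plane are the two spectral subspaces along $\Gamma_0$. Then
$$
\dot\sigma=O(y)+O_2,\qquad \dot y=O_2,\qquad \dot z=L(\sigma)z+O_2,
$$
where $L$ is invertible and $O_2=O(y^2+|z|^2)$. Put $N=\kappa+2$. The invariance equation for a graph $z=\sum_{j=2}^{N-1}c_j(\sigma)y^j$ can be solved modulo $y^N$, since its coefficient of order $j$ expresses $Lc_j$ in terms of the previous ones.

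This graph is a symplectic surface. By the symplectic neighborhood theorem, there are canonical coordinates near $\Gamma_0$, again denoted by $(\sigma,y,z)$, in which the surface is $\{z=0\}$ and $\Gamma=\{y=z=0\}$. Then
$$
H=K(\sigma,y)+W,\qquad W=\langle e(\sigma,y),z\rangle+Q,\qquad e=O(y^N),
$$
where $Q$ vanishes to second order on $z=0$ and is comparable to $|z|^2$. The residual function of $H$ is $K+O(y^{2N})$, and it is unique up to equivalence. So $K=c(\sigma)y^\kappa+O(y^{\kappa+1})$, where $c$ has no zeros.

Start at one end of $\Gamma_0$ with $z=0$ and $y=y_0>0$. As long as $y$ is comparable to $y_0$ and $|z|\le y_0^\kappa$, we have
$$
\dot\sigma=\kappa c(\sigma)y^{\kappa-1}+O(y^\kappa),\qquad \dot y=O(y^\kappa).
$$
Thus $d\log y/d\sigma$ is bounded, and the arc is traversed, in one direction of time, within a time $O(y_0^{1-\kappa})$.

It remains to control $z$. We use the energy estimate for elliptic slow manifolds (cf.\ \cite{Mac}). We have $|z|^2\le C(|W|+y_0^{2N})$, and hence
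$$
|\dot W|=|\{K,W\}|\le Cy_0^{\kappa-1}\big(|W|+y_0^{2N-2}\big).
$$
Initially $W=0$. By Gronwall's lemma, $|z|=O(y_0^{\kappa+1})$ during the whole passage. So the assumed bounds persist when $y_0$ is small.
\end{proof}

\section{The case of a periodic zero level}\label{sec:periodic}

In this section and the next, $J$ divides $\hat H$. This includes the case $\hat H\in\R[[J]]$, and it implies that $H=J+O(|x|^3)$.

\subsection{Convergence on the zero level}

We shall twice use the classical scheme that doubles the order of the error. Put
$$
d_n=2^n+2,\qquad \delta_n=\frac1{4(n+1)^2},
$$
so that $d_{n+1}=2d_n-2$ and $\sum\delta_n<1/2$.

\begin{lemma}\label{lem:newton}
Let $A,\sigma\ge1$ and $\epsilon_n\ge0$. Suppose that
\begin{equation}\label{eq:newton}
\epsilon_{n+1}\le A\delta_n^{-\sigma}\big(\epsilon_n+e^{-d_n\delta_n}\big)\epsilon_n
\end{equation}
whenever $A\delta_n^{-\sigma}\epsilon_n\le1$. If $\epsilon_0$ is small in terms of $A$ and $\sigma$, then $\sum A\delta_n^{-\sigma}\epsilon_n=O(\epsilon_0)$.
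\end{lemma}

\begin{proof}
The numbers $u_n=A\delta_n^{-\sigma}\epsilon_n$ satisfy $u_{n+1}\le4^\sigma(u_n+w_n)u_n$, where $w_n\to0$ is a fixed sequence. Choose $n_0$ with $4^\sigma w_n\le1/4$ for $n\ge n_0$. If $u_0$ is small, then $u_n=O(u_0)$ for $n\le n_0$, and $u_{n+1}\le u_n/2$ afterwards.
\end{proof}

The next result is a symplectic form of Bruno's convergence results on invariant sets \cite{Bru}; see also \cite{MP}. We prove the version that we need.

\begin{proposition}\label{prop:level}
There is a real analytic symplectic germ $\Phi$ such that $H\circ\Phi=UJ$, with $U(0)=1$.
\end{proposition}

\begin{proof}
Consider the class of germs $F=J+O(|x|^3)$ whose normal form is divisible by $J$. By Section~\ref{sec:formal}, this property does not depend on the normal form chosen. The class is stable under symplectic changes tangent to the identity. It is also stable under multiplication by units with constant term $1$. Indeed, a multiple of $J$ can be normalized by flows of Hamiltonians in the ideal $(J)$, and these flows preserve that ideal.

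Let $F=J+E$ be in the class, with $E$ of order at least $d=d_n$. Let $\epsilon_n$ be the supremum of $|E|$ on the complex ball of radius $1-\sum_{i<n}\delta_i$. Denote by $\bar E$ the average of $E$ under the flow of $X_J$, and solve $\{J,\chi\}=\bar E-E$ by integrating along this periodic flow. Then $\chi=O(\epsilon_n)$ and
$$
F\circ\Theta^1_\chi=J+\bar E+E' ,
$$
where $E'$ has order at least $2d-2$.

The terms of $\bar E$ of degree less than $2d-2$ belong to a normal form of $F$. So their sum can be written as $JV$. Define the next germ by
$$
\frac{F\circ\Theta_\chi^1}{1+V}=J+\frac{(\bar E-JV)+E'}{1+V}.
$$
It belongs to the class, and its error has order at least $d_{n+1}$.

Reduce the radius by $\delta_n$. Cauchy's estimates, Schwarz's lemma and Weierstrass division bound $V$, $E'$ and $\bar E-JV$ by $A\delta_n^{-\sigma}$ times $\epsilon_n$, $\epsilon_n^2$ and $e^{-d_n\delta_n}\epsilon_n$, respectively, for fixed $A$ and $\sigma$. This gives \eqref{eq:newton}, after enlarging $A$.

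Starting from $\lambda^{-2}H(\lambda x)$ with $\lambda$ small, we make $\epsilon_0$ as small as we wish. By Lemma~\ref{lem:newton}, the transformations and the units converge on the ball of radius $1/2$. All the steps are real.
\end{proof}

In particular, when $q=0$ the negative levels are empty, and we only consider $h>0$.

\subsection{Normalization in powers of the energy}

\begin{definition}
A \emph{presentation of order $M\ge1$} of $H$ is a real analytic family of symplectic germs $\Phi_h$, with $\Phi_0(0)=0$, such that $H\circ\Phi_h-h$ is the product of a unit of $\R\{x,h\}$ by
\begin{equation}\label{eq:presentation}
F=J+\beta(h)I-\psi(h)+h^MR(x,h),
\end{equation}
where $\beta(0)=0$, $\psi(h)=h+O(h^2)$ and $R(0,0)=0$. We put $R_0=R(\cdot,0)$ and $g_0=R_0|_\Pi$.
\end{definition}

On $\{F=0\}$, the trajectories of $X_F$ correspond under $\Phi_h$ to those of $X_H$ in the level $h$. Proposition~\ref{prop:level} gives a presentation of order $1$, with $\beta=0$, $\psi=h$ and $R=1-1/U$.

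We modify presentations by three operations. In each of them, constant terms of $R$ are moved to $\psi$.
\begin{enumerate}
\item[(O1)] Let $\bar R_0$ be the average of $R_0$ under $X_J$, and solve $\{J,\chi\}=\bar R_0-R_0$. Composition with the flow of $X_\chi$ at time $h^M$ replaces $R_0$ by $\bar R_0$.
\item[(O2)] Suppose that $R_0$ is invariant and that $\beta\ne0$ has order less than $M$. Let $\bar R_0$ be the average of $R_0$ under $X_I$, and solve $\{I,\chi\}=\bar R_0-R_0$ with $\chi$ invariant. The flow of $X_\chi$ at time $h^M/\beta(h)$ preserves $J$ and replaces $R_0$ by $\bar R_0$, which is a function of $I_1,I_2$.
\item[(O3)] Multiplication of $F$ by $1-h^MS(x)$ replaces $R_0$ by $R_0-JS$.
\end{enumerate}
If $R_0=bI$ with $b\in\R$, we add $bh^M$ to $\beta$ and obtain a presentation of order $M+1$.

These operations change $\Phi_h$ by ${\rm Id}+O(h)$. They also preserve the property of being holomorphic near $\mathcal B\times\{0\}$, where $\mathcal B\subset\C^4$ is a given open ball centered at $0$.

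We shall use the theorem of R\"ussmann and Vey \cite{Rus1,Vey}. It concerns two commuting real analytic germs with a critical point at $0$, whose quadratic parts are independent linear combinations of $I_1,I_2$. It says that an analytic symplectic change, tangent to the identity, turns both into functions of $I_1,I_2$.

\begin{proposition}\label{prop:cases}
One of the following holds.
\begin{enumerate}[(a)]
\item There is a presentation with $\beta=0$ and $R_0$ invariant, such that $g_0\ne0$ has a real branch.
\item There is a presentation with $\beta=0$ and $R_0$ invariant, such that $g_0$ is definite and has a degenerate quadratic part.
\item There is a presentation with $R_0=b(I)$, where $b''\not\equiv0$.
\item There are presentations of all orders with $\beta=0$.
\item There are presentations of all large orders with $\beta\ne0$ of a fixed order $\nu$.
\end{enumerate}
In (d) and (e), each presentation is obtained from the previous one by (O1)--(O3). In (c) and (e), there is also a presentation with $\beta=0$, $R_0$ invariant and $g_0$ definite.
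\end{proposition}

\begin{proof}
Start with $M=1$ and apply (O1). If $g_0=0$, then $J$ divides $R_0$, and (O3) raises the order while keeping $\beta=0$. If this continues indefinitely, we have (d).

Otherwise we arrive at (a), at (b), or at a definite $g_0$ with a definite quadratic part. In the last case $dR_0(0)=0$, and the quadratic part of $R_0$ has constant sign on $\{J=0\}\setminus\{0\}$. By Finsler's lemma, it becomes definite after adding a multiple of $J$. So it can be diagonalized symplectically together with $J$, and the theorem of R\"ussmann and Vey applies to $J$ and $R_0$. The expression of $J$ does not change, because its flow is $2\pi$-periodic. After (O3) we have $R_0=b(I)$, with $b'(0)\ne0$.

If $b$ is not linear, we have (c). Otherwise we pass to the next order, now with $\beta\neq0$. From then on, (O1), (O2) and (O3) reduce $R_0$ to a function of $I$ at each order. Either one of these functions is not linear, or we have (e).
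\end{proof}

\begin{lemma}\label{lem:formalcases}
The origin is formally stable in cases (b)--(e), and it is not formally stable in case (a).
\end{lemma}

\begin{proof}
Take a presentation with $\beta=0$, $R_0$ invariant and $g_0\ne0$. Averaging the successive powers of $h$ as in (O1) gives a formal presentation $\hat\Phi_h$, with
$$
\hat F=J-\psi+h^M\hat R,\qquad \{\hat R,J\}=0,\qquad \hat R(\cdot,0)=R_0 .
$$
Put $x'=\hat\Phi^{-1}_{H(x)}(x)$. This is a formal system of coordinates. Since $\hat F(x',H)=0$, the series $H$ is a unit times $J(x')$. Since $\{\hat R,\hat F\}=0$, the series $\hat R(x',H)$ is a first integral of $X_H$. If $g_0$ is definite, then $H^2+\hat R(x',H)^2$ is definite by Lemma~\ref{lem:invariant}. This covers (b), (c) and (e).

In case (d), the presentations converge $h$-adically to a formal one with $\hat F=J-\hat\psi(h)$. Then $I(x')$ is a definite first integral.

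In case (a), let $f$ be a formal first integral with $f(0)=0$. Put $f_h=f\circ\hat\Phi_h$, and let $\bar f_h$ be its average under $X_J$. The series $\hat F$ divides $\{f_h,\hat F\}$. Setting $h=0$, we deduce that $f_0\equiv\bar f_0$ modulo $J$. Averaging instead, we deduce that $\hat F$ divides $h^M\{\bar f_h,\hat R\}$, and hence divides $\{\bar f_h,\hat R\}$. At $h=0$ this gives $\{f_0|_\Pi,g_0\}=0$. By Lemma~\ref{lem:plane}, $f$ is not definite.
\end{proof}

\subsection{Dynamics in the first four cases}

Fix a presentation with $R_0$ invariant, and a compact shell close to the origin. For small $|h|$, the set $\{F=0\}$ in this shell is a graph $J=\psi-k$, with
\begin{equation}\label{eq:reduced}
k=\beta(h)I+h^M\big(g_0(\varphi,I)+O(\sqrt{|h|})\big).
\end{equation}
For each sign of $h$, the function $k$ is analytic in $(t,\varphi,I,\sqrt{|h|})$, including at $h=0$. For $q\ge1$ this is the implicit function theorem. For $q=0$, put $J=I_1=hj$. The equation $F/h=0$ is then analytic in $\sqrt h$, and it has a unique solution $j$, which is close to $1$.

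\begin{proposition}\label{prop:four}
The origin is unstable in case (a), and stable in cases (b), (c) and (d).
\end{proposition}

\begin{proof}
(a) Write a branch of $g_0$ as in \eqref{eq:branch}, with $w(s,0)$ free of zeros on $(0,s_0]$. Fix $s_1\in(0,s_0)$. Some regular level curves of $g_0$ follow the arc $s_1\le s\le s_0$ as closely as we wish, and $X_{g_0}$ traverses each of them in finite time. In the time $h^Mt$, the system \eqref{eq:reduced} tends to $X_{g_0}$ as $h\to0^+$. So trajectories of $X_H$ join points arbitrarily close to the origin to points at a fixed distance from it.

(b), (c) There are annuli arbitrarily close to $0\in\Pi$, filled by closed orbits of $X_{g_0}$, on which the frequency $\Omega$ has non-zero differential. In case (b) this follows from Lemma~\ref{lem:period}, and in case (c) we have $\Omega=b'(I)$. Take the angle variable $\vartheta$ of $g_0$, which is $\varphi$ in case (c). By \eqref{eq:reduced},
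$$
P(\vartheta,\Omega)=(\vartheta+2\pi\beta(h)+2\pi h^M\Omega,\ \Omega)+o(h^M)\quad\text{in }\mathcal C^r .
$$
After an affine change of $\Omega$, Theorem~\ref{th:moser} applies for all small $h\ne0$. So \eqref{eq:barrier} holds.

(d) Let $P_M$ be the Poincar\'e map of the presentation of order $M$, on a fixed shell. By \eqref{eq:reduced}, $P_M={\rm Id}+O(h^M)$. The maps $P_1$ and $P_M$ are return maps of the same flow on nearby sections. On a slightly smaller shell, they are conjugate by a map that tends to the identity in $\mathcal C^1$ as $h\to0$. So $P_1={\rm Id}+O(h^M)$ for every $M$. Since $P_1$ is analytic in $\sqrt{|h|}$, it is the identity, and \eqref{eq:barrier} follows.
\end{proof}

\section{Energy levels without twist}\label{sec:notwist}

We now treat case (e). Fix a presentation of order $M\ge2\nu+2$. It is enough to prove \eqref{eq:barrier} for $h>0$. Indeed, for $q\ge1$ we can replace $H$ by $-H$ and exchange the two degrees of freedom.

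\subsection{Complex reduction}

The level $h$ contains a periodic orbit close to the $z_1$-plane, at a distance of order $\sqrt h$ from the origin. We need information at a fixed distance, so we move along the complexification of this orbit.

Regard $\xi_j=z_j/\sqrt2$ and $\eta_j=\bar z_j/\sqrt2$ as independent complex variables, and let $h$ be complex. Write
$$
(\xi,\eta)=(\xi_2,\eta_2),\qquad \xi_1=e^{i\theta},\qquad \eta_1=I_1e^{-i\theta},\qquad \theta\in\C/2\pi\Z,
$$
and put
$$
\alpha_0(h)=\frac{\beta-q}{p+\beta}=-\frac qp+c_1h^\nu+\cdots,\qquad c_1\ne0 .
$$
Fix a constant $K$, large in terms of $p$ and $q$, and then an arbitrarily small $\eps>0$. From now on constants may depend on $\eps$, and $|h|$ is small in terms of $\eps$. On the domain
\begin{equation}\label{eq:domain}
|\xi_1|,|\xi|,|\eta|\le K\eps,\qquad |h|+|\alpha_0\xi\eta|\le K|\xi_1|^2,
\end{equation}
we can solve $F=0$ for $I_1$ by contraction. We obtain
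$$
I_1=\frac{\psi}{p+\beta}-k(\theta,\xi,\eta,h),\qquad k=\alpha_0\xi\eta+O(|h|^M).
$$
The second inequality in \eqref{eq:domain} keeps $\eta_1$ in the domain of $R$. With $\theta$ as time, the complex trajectories satisfy
\begin{equation}\label{eq:complex}
\frac{d\xi}{d\theta}=i\frac{\partial k}{\partial\eta},\qquad \frac{d\eta}{d\theta}=-i\frac{\partial k}{\partial\xi}.
\end{equation}

Consider a circle $|\xi_1|=\varrho$ with $\sqrt{|h|}/(2p)\le\varrho\le K\eps$, and the bidisc $|\xi|,|\eta|\le\varrho/2$. There, \eqref{eq:complex} differs from the linear system of $\alpha_0\xi\eta$ by a term of size $O(|h|^M/\varrho)$ and Lipschitz constant $O(|h|^{M-1})$. On the other hand,
\begin{equation}\label{eq:gap}
{\rm dist}(2\alpha_0,\Z)\ge c|h|^\nu .
\end{equation}
So for $h\ne0$ the bidisc contains a unique $2\pi$-periodic solution, of size $O(|h|^{M-\nu}/\varrho)$. By uniqueness, these solutions fit together, as $\varrho$ varies, into one complex trajectory $\Lambda_h$, which is an annulus. Let $f_h$ be the holonomy, inside $\{F=0\}$, along a generator of its fundamental group. It is a symplectic germ of $\C^2$, well defined up to symplectic conjugacy.

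We shall work on the domains
$$
\mathcal D_s(\varrho)=\big\{\,\big|\log|\xi_1|-\log\varrho\big|<s,\ \ |\xi|,|\eta|<4s\eps\,\big\},\qquad 0<s\le2,
$$
for two choices of $\varrho$:
\begin{itemize}
\item $\varrho=\eps$, with $h$ in a small disc around $0$;
\item $\varrho=\sqrt{(h_0+q\eps^2)/p}$, with $h_0>0$ small and $|h-h_0|<h_0/2$.
\end{itemize}
Both are contained in \eqref{eq:domain}. For the second choice with $q=0$, this uses $\alpha_0=O(h)$.

Translate the periodic solution to the origin, and apply Floquet's reduction to the linear part. By \eqref{eq:gap} the multipliers are distinct, and the resulting periodic symplectic change is ${\rm Id}+O(|h|^{M-\nu})$. On $\mathcal D_1(\varrho)$, the Hamiltonian becomes
\begin{equation}\label{eq:floquet}
\alpha(h)\xi\eta+E,\qquad \alpha=\alpha_0+O(|h|^M),\qquad E=O(|h|^M),
\end{equation}
where $E$ has order at least three in $(\xi,\eta)$. Everything is holomorphic in $h$. For the first choice of $\varrho$ this includes $h=0$, by Riemann's extension theorem. The multipliers of $f_h$ are $e^{\pm2\pi i\alpha}$.

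When $\alpha(h)\notin\Q$, the Hamiltonian \eqref{eq:floquet} has a Birkhoff normal form
$$
\alpha\xi\eta+\sum_{j\ge2}b_j(h)(\xi\eta)^j .
$$
Its coefficients are determined by $\alpha$ and the conjugacy class of $f_h$.

\begin{lemma}\label{lem:birkhoff}
All the functions $b_j$ vanish identically.
\end{lemma}

\begin{proof}
Use $\varrho=\eps$. The computation of $b_j$ involves only the divisors $n+l\alpha(h)$ with $|l|\le2j$ and $(n,l)\ne(0,0)$. So $b_j$ is meromorphic on our disc around $h=0$, and this disc does not depend on $j$. Near $0$ these divisors have modulus at least $c_j|h|^\nu$. Each division comes with an additional factor $E$, so $b_j=O(|h|^M)$.

Repeat the construction with the presentation of any order $M'>M$. It differs from ours by ${\rm Id}+O(h)$. By uniqueness of the periodic solution, it gives the same holonomy for small $h$. Hence $b_j=O(|h|^{M'})$ for every $M'$, and $b_j\equiv0$.
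\end{proof}

\subsection{Levels with rational rotation number}

In the next lemma it is essential that the Hamiltonian is real.

\begin{lemma}\label{lem:rational}
If $h_*>0$ is small and $\alpha(h_*)\in\Q$, then $f_{h_*}$ has finite order.
\end{lemma}

\begin{proof}
For $h>0$, reduce the real level near $z_2=0$, using $\theta_1=\arg z_1$ as time. The same contraction argument gives a real periodic orbit. It is elliptic by \eqref{eq:gap}, and by uniqueness it is a generator of the fundamental group of $\Lambda_h$. Thus $\alpha(h)$ is real, and $f_h$ is conjugate to the period map of a \emph{real} periodic Hamiltonian
$$
\alpha(h)|u|^2/2+O(|u|^3),\qquad u\in\R^2,
$$
which is analytic in $h$. Since $\alpha'(h_*)\ne0$, we may take $\mu=\alpha(h)-\alpha(h_*)$ as parameter.

Remove formally the terms that are non-resonant at $h_*$, and pass to the frame that rotates with speed $\alpha(h_*)$. We get an autonomous real formal Hamiltonian
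$$
\mu|u|^2/2+\sum_{j\ge3}N_j(u,\mu),
$$
where $N_j$ is homogeneous of degree $j$ in $u$ and analytic at $\mu=0$. If all the $N_j(\cdot,0)$ vanish, then $f_{h_*}$ is formally conjugate to a rational rotation, and so it has finite order.

Otherwise, let $d$ be the first index with $N_d(\cdot,0)\ne0$. We remove $N_3,\dots,N_{d-1}$ one after the other. At each step, the angular mean of $N_j$ is a term of the Birkhoff normal form, so it vanishes by Lemma~\ref{lem:birkhoff}. Since $\mu$ divides $N_j$, the transformation that removes it is analytic at $\mu=0$. It is tangent to the identity, so it changes neither $d$ nor $N_d(\cdot,0)$.

In symplectic polar coordinates $(\varphi,\mathcal I)$, write $N_d=\mathcal I^{d/2}a(\varphi,\mu)$. The mean $\langle a\rangle$ vanishes, for the same reason. For $\mu\ne0$, one more step of averaging gives
$$
b_{d-1}=-\frac{d}{2\mu}\,\langle a^2\rangle+O(1)\qquad\text{as }\mu\to0 .
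$$
The bounded term comes from the mean of $N_{2d-2}$. Since $b_{d-1}\equiv0$ and $a$ is real, we get $a(\cdot,0)=0$. This contradicts the choice of $d$.
\end{proof}

\subsection{Uniform linearization}

We now remove $E$ without any arithmetic condition. As in Ito's theorem on integrable systems \cite{Ito}, divisibility takes the place of lower bounds for the divisors.

\begin{proposition}\label{prop:notwist}
In case (e), the origin is stable.
\end{proposition}

\begin{proof}
Let $h_0>0$ be small, and use the second choice of $\varrho$. The function $\alpha$ maps a neighborhood of $h_0$, contained in $|h-h_0|<h_0/2$, conformally onto a disc of center $\alpha(h_0)$ and radius $r_0=ch_0^\nu$. Real points of the disc correspond to real $h$. We take $\alpha$ as parameter, and we measure functions by their supremum on
$$
\mathcal D_s(\varrho)\times\{|\alpha-\alpha(h_0)|<sr_0\}.
$$

Suppose that we have reached a Hamiltonian $\alpha\xi\eta+E$ on the domain with $s=1-\sum_{i<n}\delta_i$, where $E$ has order at least $d=d_n$. Put $\epsilon_n=\|E\|/r_0$. Write the part of $E$ of degree less than $2d-2$ as
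$$
E^{<}=\sum E_{ajl}(\alpha)\,e^{ia\theta}\xi^j\eta^l .
$$
The coefficients $E_{0jj}$ are Birkhoff coefficients, so they vanish by Lemma~\ref{lem:birkhoff}.

For the other indices, the divisor $a+(j-l)\alpha$ has at most one zero $\alpha_*$, which is simple and rational. We claim that $E_{ajl}(\alpha_*)=0$ if $\alpha_*$ lies in the disc. Indeed, the resonant terms of $E^<$ at $\alpha_*$ are the non-linear terms of degree less than $2d-2$ in the resonant normal form. In the rotating frame, an iterate of the holonomy is a non-zero time of the flow of that normal form, which has order at least three. By Lemma~\ref{lem:rational}, some such iterate is the identity. So the normal form vanishes, and the claim follows.

The quotients $E_{ajl}/(a+(j-l)\alpha)$ are therefore holomorphic. On the disc of radius $(s-\delta)r_0$, they are bounded by $\sup|E_{ajl}|/(\delta r_0)$. This follows from the Schwarz--Pick lemma if $\alpha_*$ lies in the disc, and it is immediate otherwise. Hence the homological equation that removes $E^<$ has a solution $\chi$ of order at least $d$. It is bounded by $A\delta_n^{-\sigma}\epsilon_n$ on the domain reduced by $\delta_n/2$.

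After the change $\Theta_\chi^1$, the error has order at least $2d-2$. It consists of $E-E^<$ and of terms involving a bracket of $\chi$ with $E$ or $E^<$. Cauchy's estimates give \eqref{eq:newton}, with $A$ and $\sigma$ independent of $h_0$.

By \eqref{eq:floquet}, $\epsilon_0=O(h_0^{M-\nu})$. So Lemma~\ref{lem:newton} applies for every small $h_0$. On $\mathcal D_{1/2}(\varrho)$, the transformations converge to a map ${\rm Id}+O(h_0^{M-\nu})$ that reduces the Hamiltonian to $\alpha\xi\eta$. In particular, for $h=h_0$, the system \eqref{eq:complex} has a holomorphic first integral
$$
\xi\eta+O(h_0^{M-\nu})\qquad\text{on }\mathcal D_{1/3}(\varrho).
$$

Consider the real points of the level $h_0$ with $0.9\,\eps^2\le I_2\le1.1\,\eps^2$. They satisfy
$$
|\xi_1|^2=\frac{\psi+(q-\beta)I_2}{p+\beta}+O(h_0^M),\qquad |\xi|^2=|\eta|^2=I_2,
$$
so they lie in $\mathcal D_{1/3}(\varrho)$. On this part of the level, the real part of our first integral is $I_2+O(h_0^{M-\nu})$. Hence no trajectory crosses it when $h_0$ is small. Since $\eps$ is arbitrarily small, \eqref{eq:barrier} follows.
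\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Conditions (ii) and (iii) are equivalent by Proposition~\ref{prop:formal}.

Suppose first that $J$ does not divide $\hat H$. If $g$ is definite, the origin is stable by Proposition~\ref{prop:definite}. Otherwise $g$ has a real branch, and the origin is unstable by Proposition~\ref{prop:simple} or Proposition~\ref{prop:multiple}. So (i) is equivalent to (iii).

Suppose now that $J$ divides $\hat H$, and apply Proposition~\ref{prop:cases}. In case (a), both (i) and (ii) fail, by Proposition~\ref{prop:four} and Lemma~\ref{lem:formalcases}. In cases (b)--(e) both hold, by the same results and Proposition~\ref{prop:notwist}. This proves Theorem~\ref{th:main}.

Corollary~\ref{cor:formal} follows, because formal stability is preserved by formal conjugacy and both kinds of stability hold when $q<0$. \qed

\begin{remark}\label{rk:five}
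With more degrees of freedom, (ii) does not imply (i), even when the linearized flow is periodic. The following example borrows from \cite{Fay} the device of a frequency that depends on a conserved action. On $\R^2\times T^*\C^2$, with coordinates $(x_0,y_0;a,b;A,B)$, put $\lambda=(x_0^2+y_0^2)/2$ and
$$
H={\rm Re}\big(i\lambda a\bar A+(ib+e^a-1-a)\bar B\big).
$$
Then $\lambda$ is constant, $\dot a=i\lambda a$ and $\dot b=ib+e^a-1-a$. For $\lambda=1/n$ with $n\ge2$, and $a\ne0$, the variable $b$ is unbounded. So the origin is unstable.

On the other hand, the formal series
$$
\tilde b=b-\sum_{n\ge2}\frac{a^n}{i\,n!\,(n\lambda-1)}
$$
satisfies $\dot{\tilde b}=i\tilde b$. Let $\tilde A,\tilde B$ be the momenta conjugate to $a,\tilde b$ for fixed $\lambda$. Then $\lambda+|a|^2+|\tilde b|^2+|\tilde A|^2+|\tilde B|^2$ is a definite formal first integral.
\end{remark}

\end{document}
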